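\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bz}{{\bf z}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Phase-Field Models of Arbitrary Order for Three-Dimensional Dendritic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thin-interface phase-field method for dendritic growth has an error of second order in the interface width $W$. For every $N\ge3$ we construct a local two-field model whose error is of order $W^N$. We prove that it converges at this rate to any smooth three-dimensional solution of the solidification equations with anisotropic surface energy and no interface kinetics. Models of third and fourth order are given in closed form. (December, 2026).
\end{abstract}
\maketitle

A weak anisotropy of the surface energy selects the velocity $V$ and radius $\rho$ of a dendrite tip, which makes both sensitive to small errors in the interface conditions. Karma and Rappel \cite{KR3D} were able to compute $V$, $\rho$, and the non-axisymmetric tip shape in three dimensions (3D) because their thin-interface analysis \cite{KR} cancels the phase-field error at first order in the interface width $W$. Their results were independent of $W$ to about 10\%. The same method was later carried to low undercooling \cite{low}.

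The order of the method, however, has remained two. Its extensions to unequal diffusivities, alloys, and melt flow \cite{ext} all aim at an $O(W^2)$ error. So does the rigorous theory, which treats isotropic surface energy \cite{CC,CCE}. Vetsigian and Goldenfeld \cite{VG} corrected selected higher-order terms, and judged a full cancellation by tuning the model's functions to be impractical. Third order has recently been reached for volume conservation in Cahn-Hilliard models \cite{Musil}, but not, to our knowledge, for the motion of a solidification front. The difficulty is that curvature and thermal driving distort the phase-field profile. The distortion then generates new nonlinear errors at each order.

In this Letter we remove this obstacle and obtain models of every order. Like the model of Ref.~\cite{KR3D}, they consist of two local equations of second order in space, with the single length $W$ and a relaxation coefficient proportional to $W^2$. The result is an error bound for solutions, and does not rest on a formal expansion. It covers the whole range of anisotropy studied in Ref.~\cite{KR3D}.

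We work in a periodic box and measure length in units of the capillary length $d_0$, time in units of $d_0^2/D$, where $D$ is the diffusivity, and surface energy in units of $\gamma_0$. The dimensionless temperature $u^0$ is continuous and obeys
\begin{align}
\partial_tu^0&=\nabla^2u^0 &&\text{off }\Gamma(t),\label{s1}\\
v&=\partial_nu^0_--\partial_nu^0_+ &&\text{on }\Gamma(t),\label{s2}\\
u^0&=-\kappa_\gamma\equiv-\gamma_1\kappa_1-\gamma_2\kappa_2 &&\text{on }\Gamma(t).\label{s3}
\end{align}
The normal $\bn$ of the interface $\Gamma$ points from the solid ($-$) to the liquid ($+$). The normal velocity is $v$, the principal curvatures are $\kappa_i$, and $\gamma_i=\gamma+\partial^2\gamma/\partial\theta_i^2$ are the stiffnesses in the principal directions. We assume that $\gamma(\bn)$ is smooth, and that $\gamma$ and its stiffness in every direction are at least $\gamma_*>0$. For the cubic form $\gamma=1-3\epsilon_4+4\epsilon_4\sum n_i^4$ with $0\le\epsilon_4<1/15$, one can take $\gamma_*=1-15\epsilon_4$. We extend $\gamma$ to all vectors as a homogeneous function of degree one.

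The phase-field equations are
\begin{gather}
\tau\,\partial_t\psi=-\frac{\delta{\cal F}}{\delta\psi},\qquad
\partial_tu=\nabla^2u+\tfrac12\,\partial_th(\psi),\label{pf}\\
{\cal F}=\int\Big[\frac{3(1-\psi^2)^2}{4W}\,
G\Big(\frac{-W\nabla\psi}{1-\psi^2}\Big)+\tfrac12\,u\,g(\psi)\Big],
\end{gather}
with $\psi=+1$ in the solid, $\psi=-1$ in the liquid, and a constant $\tau=\frac34aW^2$. Their accuracy comes from three choices.

First, we make the profile rigid. Fix $0<\mu<\gamma_*$ and let
\begin{equation}
G(\bp)=S\big(\gamma(\bp)-\mu|\bp|\big)+\mu\max(1,|\bp|^2).\label{G}
\end{equation}
The function $S$ only rounds off the cone at $\bp=0$. It is smooth and convex, constant near zero, and equal to its argument above $(\gamma_*-\mu)/2$. The last term replaces the usual sum of the gradient energy and the quartic double well by their maximum. Thus $G$ is convex, with a corner on the sphere $|\bp|=1$, which corresponds to the tanh profile. The corner acts as a yield stress, so small forces do not deform the profile at all. This is the exact penalty of optimization theory \cite{Zang}; smooth penalties of a similar kind are used in level-set methods \cite{Li}.

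The property of $G$ that we need is the following. If $|\bn|=1$, $|\bar\sigma|\le\mu/2$, and $\bar\bz=\nabla\gamma(\bn)+\bar\sigma\bn$, then
\begin{equation}
G(\bp)-\gamma(\bn)-\bar\bz\cdot(\bp-\bn)\ge\tfrac{\mu}{4}|\bp-\bn|^2.\label{coer}
\end{equation}
To see this, put $P=|\bp|$ and $\Theta=P-\bn\cdot\bp$. Convexity of $\gamma-\gamma_*|\bp|$ gives $\gamma(\bp)-\nabla\gamma(\bn)\cdot\bp\ge\gamma_*\Theta$. Since $S(x)\ge x$, the left side is at least
\[
(\gamma_*+\bar\sigma)\Theta+\mu\max(1,P)|P-1|-\bar\sigma(P-1),
\]
while $|\bp-\bn|^2=2\Theta+(P-1)^2$.

We treat the corner as a limit of smooth ones. Let $G_\varepsilon\ge G$ be obtained by smoothing $\max(1,x)$ convexly in $|x-1|<\varepsilon$ and adding $\varepsilon|\bp|^2$. From now on ${\cal F}$ contains $G_\varepsilon$. All estimates are uniform in $0<\varepsilon\le W^{2N}$, so they pass to any limit $\varepsilon\to0$.

Second, we impose moment conditions on $g$ and $h$. Write
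\begin{equation}
g(-\tanh\xi)=-2\int_0^\xi l,\qquad h(-\tanh\xi)=-2\int_0^\xi k,
\end{equation}
where the kernels $l$ and $k$ are even finite sums of polynomials times centered Gaussians. Let $m(\xi)=\frac34\sech^4\xi$, which has unit mass and second moment $m_2=(\pi^2-6)/12$, and let
\[
M_{ij}=\tfrac12\iint l(\xi)\,k(\eta)\,\xi^i(\xi-\eta)^j\,|\xi-\eta|\,d\xi\,d\eta .
\]
We require
\begin{gather}
\int l\,\xi^j=\int k\,\xi^j=\delta_{j0}\quad(0\le j<N),\label{M1}\\
\begin{gathered}
M_{00}=a>0,\qquad M_{20}=a\,m_2\quad(\text{if }N\ge4),\\
M_{ij}=0\quad(j\ge1,\ i+j\le N-2).
\end{gathered}\label{M2}
\end{gather}
Moments with $i+j$ odd vanish by parity. The condition on $M_{00}$ is the analog of the Karma-Rappel cancellation of interface kinetics \cite{KR}. Related moment conditions are known for regularized singular sources \cite{mom}.

Third, to keep the coupling to the temperature stable, we require the Fourier transforms to satisfy
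\begin{equation}
\hat l(\omega)\,\hat k(\omega)\ge0 .\label{M3}
\end{equation}

Our result is the following.

\emph{Theorem. Kernels obeying Eqs.~(\ref{M1})--(\ref{M3}) exist for every $N\ge3$. Fix such a pair. Let $(\Gamma,u^0)$ solve Eqs.~(\ref{s1})--(\ref{s3}) for $0\le t\le t_*$, with $\Gamma(t)$ a smoothly moving closed embedded surface and $u^0$ smooth up to $\Gamma$ on each side. Then for all small $W$ and all $0<\varepsilon\le W^{2N}$, Eqs.~(\ref{pf}) with the initial data (\ref{init}) have a classical solution up to $t_*$. The set $\psi=0$ lies within a distance $W$ of $\Gamma$ and meets every normal. If $d_W(y,t)$ is its largest distance from $y\in\Gamma(t)$ along the normal, then}
\begin{equation}
\Big(\int_0^{t_*}\!dt\int_{\Gamma(t)}d_W^2\Big)^{1/2}\le CW^N.\label{main}
\end{equation}
\emph{At any fixed distance from $\Gamma$, $|u-u^0|\le C'W^N$ uniformly in space and time. The constants do not depend on $W$ or $\varepsilon$.}

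\begin{table}
\caption{Explicit models, with $w=(L\omega)^2$. The length $L>0$ is arbitrary for $N=3$. For $N=4$, $L^2=352(\pi^2-6)/585$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
 & $N=3$ & $N=4$\\ \hline
$e^{w/2}\,\hat l$ & $1+\frac w2$ & $1+\frac w2+\frac{2}{11}w^2$\\[3pt]
$e^{w/2}\,\hat k$ & $1+\frac w2$ & $1+\frac w2-\frac{2}{255}w^2+\frac{14}{85}w^3$\\[3pt]
$a\sqrt\pi/L$ & $7/16$ & $32/255$
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the kernels. Table~\ref{tab} lists two pairs, for which Eqs.~(\ref{M1}) and (\ref{M3}) are evident. To check Eq.~(\ref{M2}), put $I[F]=\pi^{-1}\int_0^\infty F\,d\omega$. The identity $|x|/2=I[(1-\cos\omega x)/\omega^2]$ and integration by parts give
\begin{align*}
M_{00}&=-I[(\hat l\hat k)'/\omega],&M_{11}&=2I[\hat l'\hat k/\omega^3],\\
M_{02}&=2I[(\hat l\hat k)'/\omega^3],&M_{20}&=M_{11}-I[\hat l'\hat k'/\omega^2].
\end{align*}
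The first formula gives the $N=3$ entry. For the $N=4$ pair at $L=1$,
\begin{align*}
\hat l'&=\omega^3(5-4w)\,e^{-w/2}/22,\\
\hat k'&=\omega^3(-271+508w-84w^2)\,e^{-w/2}/510 .
\end{align*}
Gaussian integrals then give $M_{11}=M_{02}=0$, $M_{00}=32/(255\sqrt\pi)$, and $M_{20}=13/(748\sqrt\pi)$. Stretching both kernels by $L$ multiplies $M_{ij}$ by $L^{1+i+j}$, and the tabulated $L$ makes $M_{20}/M_{00}=m_2$. The formula for $M_{20}$ also shows that Eq.~(\ref{M2}) cannot hold with $g=h$ beyond third order.

For general $N$ we use a simple interpolation. Let $F_i$ be finitely many linearly independent, even, continuous functions of polynomial growth. By completeness of the Hermite functions there are $e_i$, each an even polynomial times $e^{-\xi^2/2}$, with $\int e_iF_j=\delta_{ij}$. Let $\varphi$ be the average of $N$ unit-mass Gaussians with distinct small variances. The kernel
\[
\varphi+\sum_i\Big(c_i-\int\varphi F_i\Big)e_i
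\]
has integral $c_i$ against $F_i$. If the $c_i$ are close to $F_i(0)$ and the variances are small, the coefficients of the $e_i$ are small. The transform is then positive, because $\hat\varphi\ge e^{-\omega^2/4}$ and $|\hat e_i|\le Ce^{-\omega^2/4}$.

Apply this to $1,|\xi|,\dots,|\xi|^{N-1}$ with the values $1,2a,0,\dots,0$ and a small $a>0$. This defines $k$. The functions
\[
k_j(\xi)=\tfrac12\int k(\eta)(\xi-\eta)^j|\xi-\eta|\,d\eta
\]
then satisfy $k_0(0)=a$ and $k_j(0)=0$ for $1\le j\le N-2$. Since $M_{ij}=\int l\,\xi^ik_j$, a delta function in place of $l$ would meet every moment condition except the one on $M_{20}$. We show below that $\xi^2k_0$ is linearly independent of the other test functions. A second interpolation therefore gives an $l$ that meets the same conditions and has a small $M_{20}>0$. Stretching both kernels then makes $M_{20}/M_{00}=m_2$.

For the independence, suppose that $\sum_{j=0}^{N-2}p_jk_j$ is a polynomial, where the polynomials $p_j$ are not all zero. Up to a polynomial,
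\[
k_j=(-1)^j\int_\xi^\infty k(\eta)(\eta-\xi)^{j+1}d\eta .
\]
The part of $k$ with variance $s$ contributes to the sum a polynomial combination of $e^{-\xi^2/2s}$ and ${\rm erfc}(\xi/\sqrt{2s})$. The asymptotic series of erfc diverges, so it is not that of a rational function. A nonzero combination therefore behaves as a power times $e^{-\xi^2/2s}$ when $\xi\to\infty$. Different variances cannot cancel, and each contribution must vanish. For a Gaussian of $\varphi$, the tail of $k_j$ is asymptotic to $(-1)^j(j+1)!\,(s/\xi)^{j+2}$ times that Gaussian. The leading power of $\xi$ then gives $\sum_jc_j(j+1)!\,(-s)^j=0$, where the $c_j$ are coefficients of the $p_j$, not all zero and independent of $s$. A nonzero polynomial of degree at most $N-2$ cannot have $N$ roots. This completes the construction.

To prove convergence, we build an approximate solution and show that it is stable, as in Ref.~\cite{CC}. It is convenient to set $\psi=-\tanh(\phi/W)$ \cite{Glas}. Define $\beta=aW$, $b=m'/m=-4\tanh\xi$, $q=l/m$, and $H(\xi)=-\int_0^\xi k$. Equations~(\ref{pf}) become
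\begin{gather}
\beta\,\partial_t\phi=\nabla\cdot\bz+\frac{b_\phi}{W}\,\sigma+q_\phi u,\label{phi}\\
(\partial_t-\nabla^2)u=\partial_tH(\phi/W),\label{heat}
\end{gather}
where $\bz=\nabla G_\varepsilon(\nabla\phi)$ and $\sigma=\bz\cdot\nabla\phi-G_\varepsilon(\nabla\phi)$. We write $b_\phi=b(\phi/W)$ and $q_\phi=q(\phi/W)$. The three kernels carry an extra factor, as in $m_\phi=m(\phi/W)/W$. From Eq.~(\ref{G}),
\begin{equation}
\begin{aligned}
\sigma&\ge\mu&&\text{if }|\nabla\phi|^2\ge1+\varepsilon,\\
\sigma&\le-\mu+\varepsilon&&\text{if }|\nabla\phi|^2\le1-\varepsilon,
\end{aligned}\label{sig}
\end{equation}
and in the second region $\nabla^2G_\varepsilon$ is bounded uniformly in $\varepsilon$. Below, $c$ and $C$ are positive constants independent of $W$ and $\varepsilon$.

Let $r$ be the signed distance from $\Gamma(t)$, positive in the liquid, and choose $\delta$ so that $r$ is smooth for $|r|\le5\delta$. In this tube write a point as $y+r\bn$ with $y\in\Gamma$, and put $\xi=r/W$. Then $\nabla r=\bn$ and $\partial_tr=-v(y,t)$, and the volume element contains the factor $J=(1+r\kappa_1)(1+r\kappa_2)$. Let $\chi$ be smooth and odd, with $0\le\chi'\le1$, $\chi(r)=r$ for $|r|\le2\delta$, and $\chi'=0$ for $|r|\ge3\delta$.

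We first release the latent heat on a single parallel surface $r=s$, with $|s|\le3\delta$. The heat equation with Cauchy data $A=0$ and $\partial_rA=-v$ on $r=s$ determines a formal power series in $r-s$. By Borel's lemma, it is the Taylor series of a function $A(x,t;s)$ that is smooth in all its arguments and supported in $|r|<4\delta$. Then
\[
(\partial_t-\nabla^2)\big[\tfrac12\sgn(r-s)A\big]=v\,\delta(r-s)+\text{smooth terms}.
\]
Let $B(x,t;s)$ solve the heat equation with a source that cancels the smooth terms. As its initial value take $u^0-\frac12\sgn(r)A|_{s=0}$. This is smooth, because $u^0_+-u^0_-$ and $A|_{s=0}$ have the same Taylor series on $\Gamma$. Thus $B$ is smooth, and $U=B+\frac12\sgn(r-s)A$ solves the heat equation with source $v\,\delta(r-s)$. By uniqueness, $U=u^0$ for $s=0$. In the tube,
\begin{equation}
U=B-\tfrac12|r-s|\,\big[v+(r-s)E\big]\label{U}
\end{equation}
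with $E$ smooth. Now superpose the sources:
\[
\bar u=-\int U(x,t;s)\,\partial_sH\big(\chi(s)/W\big)\,ds .
\]
This function solves Eq.~(\ref{heat}) exactly with $\phi=\chi(r)$. It is uniformly Lipschitz in space and differs from $u^0$ by $O(W)$. By Eq.~(\ref{M1}) the difference is $O(W^N)$ at any fixed distance from $\Gamma$. The initial data of the theorem are
\begin{equation}
\phi=\chi(r),\qquad u=\bar u\qquad(t=0).\label{init}
\end{equation}

Next we check the balance of forces across the layer. Put
\[
Q=\beta v+\nabla\cdot\nabla\gamma(\bn)+q_r\bar u ,
\]
and integrate over $|r|\le2\delta$ with the weight $m_rJ$, dropping exponentially small tails. The friction term gives $aWv(1+m_2W^2\kappa_1\kappa_2)$. The capillary term gives exactly $\kappa_\gamma$, because
\[
J\,\nabla\cdot\nabla\gamma(\bn)=\kappa_\gamma+r\,\kappa_1\kappa_2(\gamma_1+\gamma_2)
\]
is linear in $r$. In the thermal term, insert Eq.~(\ref{U}) with $s=W\eta$. By Eq.~(\ref{M1}), $B$ contributes $u^0(y)+O(W^N)$. The term in $v$ contributes $-Wv(M_{00}+W^2M_{20}\kappa_1\kappa_2)$. Expanding $JE$ in powers of $r$ and $r-s$ gives multiples of $W^{1+i+j}M_{ij}$ with $j\ge1$, which vanish below order $W^N$. Equations~(\ref{s3}) and (\ref{M2}) therefore give
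\begin{equation}
R(y,t)\equiv\frac{\int m_rJQ\,dr}{\int m_rJ\,dr}=O(W^N).\label{R}
\end{equation}

The rest of the force is carried by the corner of $G$. Define $\bar\sigma$ by
\[
m_rJ\,\bar\sigma=\int_r^{2\delta}m_rJ\,(Q-R)\,dr .
\]
It vanishes at both ends of the interval. Since $Q$ is bounded and $\int_{|\xi|}^\infty m\le Cm(\xi)$, we have $|\bar\sigma|\le CW$. With $\bar\bz=\nabla\gamma(\bn)+\bar\sigma\bn$, the undistorted profile obeys
\begin{equation}
\beta\,\partial_tr=\nabla\cdot\bar\bz+\frac{b_r}{W}\,\bar\sigma+q_r\bar u-R.\label{app}
\end{equation}
Moreover $Q=\kappa_\gamma(1-q_r)+O(W+|r|)$, whose first term is even in $\xi$. Hence, for $|r|\le\delta$, $\bar\sigma/W$ is odd in $\xi$ up to $O(W+|r|)$.

We now turn to the true solution. Equation~(\ref{heat}) gives
\begin{equation}
u-\bar u={\cal T}\tilde H,\qquad\tilde H=H(\phi/W)-H\big(\chi(r)/W\big),\label{T}
\end{equation}
where ${\cal T}=1+\nabla^2(\partial_t-\nabla^2)^{-1}$ with zero initial data. By the Schauder estimate \cite{Brandt}, ${\cal T}$ is bounded on functions that are H\"older continuous in space with exponent $1/2$, uniformly in time. We claim that, for all pairs of points,
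\begin{equation}
\phi(x)-\phi(x')\le d+W^{5/4}\sqrt d,\qquad d=|x-x'|.\label{mod}
\end{equation}
As long as this holds, Eq.~(\ref{T}) gives
\begin{equation}
\|u\|_{C^{1/2}}\le CW^{-1/2}.\label{hol}
\end{equation}

We use the two-point maximum principle \cite{IL}. Consider the first time at which Eq.~(\ref{mod}) is an equality for some $d>0$; by periodicity, $d\le C$. At the two points the gradients of $\phi$ coincide and have length at least $1+cW^{5/4}$, so the common value of $\sigma$ is at least $\mu$. The Hessian at $x$ is no larger than at $x'$, and $\partial_t\phi$ is no smaller. Put $\xi_1=\phi(x)/W$, $\xi_2=\phi(x')/W$, and $\Xi=\tanh\xi_1-\tanh\xi_2>0$. Equation~(\ref{phi}) gives
\[
4\mu\,\Xi/W\le q(\xi_1)u(x)-q(\xi_2)u(x').
\]
Both $|q|$ and $|q'|$ are bounded by $C\sech^2\xi$, and
\[
\Xi\ge c\,\sech^2\xi_1\,\min(1,\xi_1-\xi_2)\ge c\,W^{1/4}\sqrt d\,\sech^2\xi_1 .
\]
By Eq.~(\ref{hol}), the right side of the previous inequality is then at most $CW^{-3/4}\Xi$. This is impossible for small $W$, which proves the claim.

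In particular $u$ stays bounded, and so does $\phi$ by the maximum principle. At fixed $W$ and $\varepsilon$, Eq.~(\ref{phi}) is uniformly parabolic, in divergence form, with quadratic growth in $\nabla\phi$. Bounded solutions of such equations have H\"older continuous gradients \cite{LSU}. Schauder estimates then continue the local classical solution up to $t_*$.

Let $f=\phi-r$ and $\|f\|^2=\int_{|r|\le\delta}m_rf^2\,dx$. Suppose that
\begin{equation}
\|f\|\le W^{9/4}\qquad(0\le t\le t_1),\label{boot}
\end{equation}
as is true for small $t_1$. For a point with $|r|\le W$, average over a ball of radius $d=W^{11/10}$. Equation~(\ref{mod}) gives
\[
|f|\le Cd+Cd^{-3/2}W^{1/2}\|f\|\le CW^{11/10}.
\]
It also gives $\phi\le r+CW^{11/10}$ for $r\ge W$. In that region $\phi$ stays above the barrier $(1-W^2)\chi(r)-C_1W^{11/10}$ if $C_1$ is large. Indeed, a first contact would be interior and would have $\phi\ge W/2$ and $|\nabla\phi|\le1-W^2$. Equations~(\ref{phi}), (\ref{sig}), and (\ref{hol}) would give $\beta\,\partial_t\phi\ge c/W-CW^{-1/2}$ there, whereas the barrier has a bounded time derivative. The solid side is treated in the same way. Hence
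\begin{equation}
|f|\le CW^{11/10}\qquad(|r|\le2\delta),\label{sup}
\end{equation}
and outside this tube $\phi$ has the sign of $r$ and $|\phi|\ge\delta$. The weights $m_\phi$ and $m_r$ are therefore comparable in the tube. Terms that involve no gradient and come from $|r|\ge\delta$ are exponentially small, and we omit them.

Let $X(y,t)$ be the average of $f$ along the normal segment $|r|\le\delta$ with weight $m_r$, and put $Y=\|f\|+\|\nabla f\|$. In the $L^2(\Gamma)$ norm, $\|X\|_\Gamma\le C\|f\|$ and $\|\nabla X\|_\Gamma\le C\|\nabla f\|$. We also have
\begin{equation}
\|f-X\|\le CW\|\nabla f\|,\qquad\|f^2\|\le CW^2Y.\label{poin}
\end{equation}
The first bound is the Poincar\'e inequality for the weight $m$. For the second, write $f^2\le2X^2+2(f-X)^2$. Use $|f-X|\le CW$ on the last term. On the other, use the two-dimensional inequality $\|X^2\|_\Gamma\le C\|X\|_\Gamma\|X\|_{H^1}$ together with Eq.~(\ref{boot}).

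Subtracting Eq.~(\ref{app}) from Eq.~(\ref{phi}) and multiplying by $m_\phi$ gives the identity
\begin{align}
\beta m_\phi\partial_tf={}&\nabla\cdot[m_\phi(\bz-\bar\bz)]-\frac{m_\phi b_\phi}{W}\,{\cal B}+m_\phi R\nonumber\\
&+m_\phi\Big[\frac{b_\phi-b_r}{W}\,\bar\sigma+(q_\phi-q_r)\bar u\Big]\nonumber\\
&+l_\phi(u-\bar u),\label{diff}
\end{align}
where ${\cal B}=G_\varepsilon(\nabla\phi)-\gamma(\bn)-\bar\bz\cdot\nabla f$. Equation~(\ref{coer}) gives ${\cal B}\ge\frac\mu4|\nabla f|^2$, and convexity gives $(\bz-\bar\bz)\cdot\nabla f\ge{\cal B}-C\varepsilon$. Multiply Eq.~(\ref{diff}) by $\vartheta f$ and integrate. Here $\vartheta(r)$ is a cutoff equal to one for $|r|\le\delta$, supported in $|r|<2\delta$, with $|\nabla\vartheta|^2\le C\vartheta$. We estimate the terms in turn.

(i) Since $|b_\phi f/W|\le1/2$ by Eq.~(\ref{sup}), the first two terms on the right contribute at most $-c\|\nabla f\|^2+CW^{2N}$. The term in $\nabla\vartheta$ is absorbed by using $|\bz|\le C(1+|\nabla f|)$ and the exponential smallness of $m_\phi$ there. The term in $R$ is at most $CW^N\|f\|$.

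(ii) For the left side we use a distance-weighted error, as in Ref.~\cite{FLS}. Let $\Phi=\int_r^\phi m_s(s-r)\,ds$, which is at least $c\,m_rf^2$. Then
\[
m_\phi f\,\partial_tf=\partial_t\Phi+O(m_rf^2/W).
\]
Because $\beta=aW$, the remainder contributes at most $C\|f\|^2$.

(iii) The square bracket contributes $W^{-1}\int m_rZf^2$, where $Z=b'(\xi)\bar\sigma/W+q'(\xi)\bar u$ is bounded. The Taylor remainder is at most $CW^{-2}\|f\|\,\|f^2\|\le C\|f\|Y$. By Eq.~(\ref{poin}), replacing $f^2$ by $X^2$ also costs at most $C\|f\|Y$. Now $b'$ is even and $q'$ is odd, so $Z$ is odd in $\xi$ up to $O(W+|r|)$. Hence $\int m_rJZ\,dr=O(W)$, and the whole term is at most $C\|f\|Y$.

Together these estimates give
\begin{multline}
\beta\frac{d}{dt}\int\vartheta\Phi+c\|\nabla f\|^2\\
\le C\|f\|Y+CW^{2N}+\int\vartheta\,l_\phi f\,(u-\bar u).\label{en}
\end{multline}

The last term is controlled by Eq.~(\ref{M3}). Let $\nu$ be the measure of density $X$ on $\Gamma$. Let ${\sf K}$ and ${\sf L}$ be the Fourier multipliers $\hat k(W|\zeta|)$ and $\hat l(W|\zeta|)$, where $\zeta$ is the wave vector. We claim that
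\begin{equation}
\|\tilde H+{\sf K}\nu\|_{L^2}+\|\vartheta\,l_\phi f-{\sf L}\nu\|_{L^2}\le CW^{1/2}Y.\label{layer}
\end{equation}
First, Taylor's formula gives
\[
|\tilde H+k_rX|\le Cm_r\big(|f-X|+f^2/W\big).
\]
By Eq.~(\ref{poin}) and $m_r\le C/W$, its $L^2$ norm is at most $CW^{1/2}Y$. Next, the convolution kernel of ${\sf K}$ is radial with Gaussian decay, and its integral over a plane at distance $r$ is $k_r$. Comparing $\Gamma$ with its tangent plane at $y$ shows that its integral over $\Gamma$ is $k_r+O(e^{-|r|/W})$. Therefore, at $y+r\bn$,
\begin{multline*}
|{\sf K}\nu-k_rX(y)|\le Ce^{-|r|/W}\Big[|X(y)|\\
+W^{-3}\!\int_\Gamma e^{-|y-y'|/W}|X(y')-X(y)|\,dy'\Big].
\end{multline*}
The $L^2$ norm of the right side is at most $CW^{1/2}\|X\|_{H^1}$. The same two steps apply to $l$, which proves Eq.~(\ref{layer}). They also show that ${\sf K}\nu$ and ${\sf L}\nu$ have norms at most $C(W^{-1/2}\|f\|+W^{1/2}Y)$.

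Write $\langle F\rangle=\int_0^{t_1}e^{-2\Lambda t}F\,dt$. The operator ${\cal T}$ is causal and has the Laplace-Fourier symbol $\lambda/(\lambda+|\zeta|^2)$. On the line ${\rm Re}\,\lambda=\Lambda>0$, the symbol has modulus at most one and real part at least $\Lambda/(\Lambda+|\zeta|^2)$. Let $\Pi$ project on the modes with $|\zeta|^2\le\Lambda$. For $W$ small, depending on $\Lambda$, we have $\hat l\hat k\ge1/2$ on these modes. Extend $\nu$ by zero after $t_1$. Plancherel's theorem and Eq.~(\ref{M3}) give
\[
\Big\langle\int({\sf L}\nu)\,{\cal T}({\sf K}\nu)\Big\rangle\ge\tfrac14\big\langle\|\Pi\nu\|_{L^2}^2\big\rangle .
\]
By Eqs.~(\ref{T}) and (\ref{layer}), the weighted integral of the last term of Eq.~(\ref{en}) is therefore at most
\[
-\tfrac14\big\langle\|\Pi\nu\|_{L^2}^2\big\rangle+C\langle\|f\|^2\rangle^{1/2}\langle Y^2\rangle^{1/2}+CW\langle Y^2\rangle .
\]
Young's inequality and $\|f\|\le C\|X\|_\Gamma+CW\|\nabla f\|$ now turn Eq.~(\ref{en}) into
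\begin{multline}
cWe^{-2\Lambda t_1}\|f(t_1)\|^2+\big\langle c\|\nabla f\|^2+\tfrac14\|\Pi\nu\|_{L^2}^2\big\rangle\\
\le C_0\big\langle\|X\|_\Gamma^2\big\rangle+CW^{2N},\label{close}
\end{multline}
with constants independent of $\Lambda$ and $t_1$.

For every $c'>0$ there is a $\Lambda$ such that, for all $X$ and all $t\le t_*$,
\[
2C_0\|X\|_\Gamma^2\le c'\|\nabla X\|_\Gamma^2+\tfrac14\|\Pi\nu\|_{L^2}^2 .
\]
Otherwise there would be a sequence with $\Lambda\to\infty$ and $\|X\|_\Gamma=1$, along which $\nabla X$ and $\Pi\nu$ stay bounded. By compactness, a subsequence of the $\nu$ would converge to a nonzero measure on a surface with square-summable Fourier coefficients. No such measure exists. Fixing $\Lambda$ in this way, with $c'$ small, we obtain
\begin{equation}
W\|f(t_1)\|^2+\int_0^{t_1}Y^2\,dt\le CW^{2N}.\label{fin}
\end{equation}
Since $N\ge3$, this gives $\|f(t_1)\|\le CW^{5/2}$, which is stronger than Eq.~(\ref{boot}). By continuity, Eq.~(\ref{fin}) holds up to $t_*$.

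By Eq.~(\ref{sup}), $\psi$ changes sign on every normal and vanishes only where $|r|\le W$. At a zero, $|r|=|f|$. The one-dimensional Sobolev inequality gives
\[
d_W^2\le C\int m_r\big(f^2+W^2|\nabla f|^2\big)\,dr ,
\]
and Eq.~(\ref{main}) follows from Eq.~(\ref{fin}). For the temperature at a given distance from $\Gamma$, split $\tilde H$ smoothly into a part within half that distance of $\Gamma$ and a remainder. The first part has space-time $L^1$ norm $O(W^N)$, and the kernel of ${\cal T}$ is bounded away from its singularity. The remainder is exponentially small in $C^{1/2}$. Hence $u-\bar u=O(W^N)$ there, and the theorem is proved.

The bound carries over to the quantities measured in Ref.~\cite{KR3D}. Near a tip with nonzero curvatures and velocity, write $\Gamma$ as a graph over the plane normal to the growth axis. The argument just given, applied along that axis, shows that the height of the surface $\psi=0$ has an $L^2$ error $O(W^N)$. Smooth this height in its two coordinates and in time, using a kernel of width $W^\theta$ whose moments vanish up to order $N/\theta$. For $0<t<t_*$, its derivatives up to second order then have a pointwise error $O(W^{N-7\theta/2})$, for any small $\theta>0$. The instantaneous values of $V$, $\rho$, and $\sigma^*=2Dd_0/\rho^2V$, and the Fourier amplitudes of the tip shape, are thus obtained with an order as close to $N$ as desired.

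In summary, second order is not a limit of the phase-field method. Once the profile is rigid, the capillary force in 3D is exact, and the remaining errors are removed by moment conditions on the two interpolation functions. A given model error $\eta$ then requires $W\sim\eta^{1/N}$ instead of $W\sim\eta^{1/2}$. The theorem applies to smooth interfaces over finite times, from prepared initial data. It is proved at fixed $d_0$ with constants that depend on $N$, so it does not quantify the regime $W\gg d_0$. The corner in $G$ also makes the phase equation stiff and calls for implicit time stepping. We have neither analyzed a discretization nor performed simulations. The gain in computing time, and sharper values of $\sigma^*$, remain to be determined, and the fourth-order model of Table~\ref{tab} is the natural place to start.

\end{document}
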